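\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=2cm,nohead,left=2.7cm,right=2.7cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Regional Re-equilibration and the Round Complexity\\ of Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies how many rounds a matching market needs to reach stability
when its \(n\) agents can exchange only \(O(\log n)\)-bit messages, and only
with potential partners. For substitutable preferences with short
descriptions, we show that the answer is \(n^{4/3}\) up to logarithmic
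factors. A deterministic algorithm computes the firm-optimal stable allocation
in \(O((n\log n)^{4/3})\) rounds. The best earlier bound, even for stable
marriage with incomplete lists, was \(O(n^2)\). The algorithm divides the
market into regions. Each region treats a message from outside as a one-sided
population shock and absorbs it by a local computation. Conversely, every
algorithm that finds some stable allocation, even a randomized one, needs
\(\Omega(n^{4/3}/\log n)\) rounds. The lower bound uses preferences that
violate the law of aggregate demand.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Deferred acceptance is a decentralized procedure. Firms send offers, workers
send rejections, and nobody needs to see the whole market \citep{GS62}. It can
nevertheless be slow. One vacancy chain may pass through a constant fraction
of all firm--worker pairs, one pair at a time, so a market with \(n\) agents
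may need on the order of \(n^2\) rounds. Sending all preferences to a
clearinghouse does not help in the worst case, because a quadratic amount of
information may have to pass through a few links.

This paper asks whether a quadratic number of rounds is necessary. We use the
standard CONGEST model of distributed computing \citep{Peleg00}. Two agents
are linked when they can sign a contract, and in each round a link carries
\(O(\log n)\) bits. For stable marriage in this model, \citet{KPS09} prove a
lower bound of order \(\sqrt n\), up to logarithmic factors, on networks of
small diameter, and \(\Omega(n)\) rounds are needed on a path. When every pair
is linked, all lists can be broadcast in \(O(n)\) rounds \citep{OR15}. For
general networks, to our knowledge, no \(o(n^2)\) algorithm was known.

The model is a many-to-many market with substitutable preferences. We require
only that an agent with \(k\) potential partners can describe its preferences
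in \(O(k\log n)\) bits. Marriage markets, college admissions, and markets with
quotas on both sides satisfy this requirement.

The main result is that this problem has round complexity \(n^{4/3}\), up to
logarithmic factors. Theorem~\ref{thm:upper} gives a deterministic algorithm
that runs in \(O((n\log n)^{4/3})\) rounds. It computes the firm-optimal
stable allocation and, more generally, restores stability from any
firm-quasi-stable allocation. Theorem~\ref{thm:lower} shows that
\(\Omega(n^{4/3}/\log n)\) rounds are necessary, even with randomization and
even if any stable allocation is accepted.

The algorithm rests on an idea of \citet{Yang23}: re-equilibration is a
closure operation that is compatible with one-sided population shocks, so a
shock can be absorbed in pieces and in any order. We apply this idea to the
parts of a single market. Seen from a region, an offer from outside is the
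entry of a firm, and a rejection from outside is the exit of a worker. A
leader who knows the region's preferences can re-equilibrate it after each
such shock without any communication. Rounds are then spent only on informing
the leaders and on contracts that join different regions.

The technical task is to keep both costs small. We show that every network can
be divided into a sparse remainder and a family of regions of radius about
\(n^{2/3}\), such that only about \(n^{2/3}\) contracts leave the regions and
all leaders can be informed in about \(n^{4/3}\) rounds. The lower bound shows
that this balance is forced. It uses two dense markets joined by a corridor
whose length and number of contracts per cross-section are both about
\(n^{2/3}\).

The paper relates to three lines of work. The first concerns the communication
needed for stability. Faster distributed algorithms are known for almost
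stable matchings \citep{FKPS10,OR15} and for similar preference lists
\citep{KW16}. \citet{GNOR19} show that \(\Omega(n^2)\) bits must pass between
the two sides of a marriage market. This counts bits, and it leaves the number
of rounds open because many links operate at once. Our results concern exact
stability on arbitrary networks.

The second line concerns fixed points and re-equilibration. The independence
of deferred acceptance from the order of proposals goes back to \citet{MW71},
and its monotone formulation to \citet{Adachi00}, \citet{Fleiner03}, and
\citet{HM05}. \citet{BRR97} and \citet{Yang23} study re-equilibration from
firm-quasi-stable allocations. Section~\ref{sec:regional} adapts these ideas,
and we claim no novelty for its arguments.

The third line supplies the algorithmic tools. We combine ball growing
\citep{Awerbuch85,LR99}, routing with exponential edge lengths
\citep{AAFPW97}, and the bound of \citet{ET75} on the number of edges between
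thin layers of a simple graph. Collecting data within well-connected clusters
is familiar from \citet{CPZ19}. The lower bound combines the alternating
extraction of \citet{DP07} with the reduction from long networks to two-party
protocols with few rounds \citep{NDP11,DasSarma12}. Circuits were encoded in
matching markets by \citet{MS92}. The new contributions are the decomposition
in Section~\ref{sec:upper} and the two matching bounds.

Section~\ref{sec:model} describes the market and the communication model.
Section~\ref{sec:regional} develops regional re-equilibration.
Section~\ref{sec:upper} constructs the regions and proves the upper bound.
Section~\ref{sec:lower} proves the lower bound, and
Section~\ref{sec:conclusion} concludes. The Appendix contains the proofs of
the auxiliary results.

\section{Model and Communication}
\label{sec:model}

This section fixes the matching model and defines the distributed problem.

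\subsection{Matching with Contracts}

There is a set \(W\) of workers and a set \(F\) of firms, with \(n\) agents in
total. The set of contracts is \(X\subseteq W\times F\). We regard the
contracts as the edges of a simple bipartite graph \(G\), which we assume to
be connected. For \(Y\subseteq X\), let \(Y_i\) be the set of contracts in
\(Y\) that involve agent \(i\), and let \(\deg(i)=|X_i|\).

Agent \(i\) has a choice function with \(C_i(Y)=C_i(Y_i)\subseteq Y_i\), and a
rejection function \(R_i(Y)=Y_i\setminus C_i(Y)\). We write \(C_W\), \(C_F\),
and \(R_W\) for the unions over one side. Every choice function satisfies two
conditions:
\begin{itemize}
\item \emph{substitutability}: \(R_i(Y)\subseteq R_i(Z)\) whenever
\(Y\subseteq Z\);
\item \emph{irrelevance of rejected contracts} (IRC): \(C_i(Y)=C_i(Z)\)
whenever \(C_i(Z)\subseteq Y\subseteq Z\).
\end{itemize}
Together they imply path independence,
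\(C_i(Y\cup Z)=C_i(C_i(Y)\cup Z)\) \citep{AM81}. All three properties pass to
\(C_W\) and \(C_F\).

\begin{definition}
An allocation \(Y\subseteq X\) is \emph{stable} if \(C_W(Y)=C_F(Y)=Y\) and no
\(x\notin Y\) belongs to both \(C_W(Y\cup\{x\})\) and \(C_F(Y\cup\{x\})\).
\end{definition}

Let \(\Gamma(Y)=\{x\in X:x\in C_W(Y\cup\{x\})\}\). We use the following
characterization \citep[Proposition~1]{Yang23}.

\begin{proposition}
\label{prop:stability}
An allocation \(Y\) is stable if and only if \(Y=C_F(\Gamma(Y))\).
\end{proposition}

An allocation \(Y\) is \emph{firm-quasi-stable} if
\(Y\subseteq C_F(\Gamma(Y))\). We say that \(Y\) \emph{dominates} \(Y'\) if
\(C_W(Y\cup Y')=Y\); this is the workers' order of \citet{Blair88}. For a
firm-quasi-stable \(Y^0\), let \(T^*(Y^0)\) be the least stable allocation
that dominates \(Y^0\). Its existence is shown by \citet{Yang23} and follows
again from Proposition~\ref{prop:closure} below. The allocation
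\(T^*(\emptyset)\) is the firm-optimal stable allocation.

\subsection{The Distributed Problem}

A \emph{word} consists of \(O(\log n)\) bits. Agents have distinct one-word
identifiers, and they know \(n\) and the identifiers of their neighbors in
\(G\). In each round, every agent may send one word to each neighbor. Local
computation is free.

\begin{definition}
A \emph{succinct preference language} is a fixed rule that determines the
choice function \(C_i\) from \(n\), the identifiers of \(i\) and its
neighbors, and a description of \(O(\deg(i))\) words.
\end{definition}

For example, a ranking of \(X_i\) together with a quota is such a description.
Fix a succinct language. Initially, agent \(i\) knows its own description and
its part \(Y^0_i\) of a firm-quasi-stable allocation \(Y^0\). At the end it
must know \(T^*(Y^0)_i\). The \emph{record} of \(i\) consists of its
description, the set \(Y^0_i\), and the identifiers of \(i\) and its
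neighbors. It has \(\Theta(\deg(i))\) words, each of which we tag with \(i\)
and a serial number.

\section{Regional Re-equilibration}
\label{sec:regional}

This section expresses \(T^*\) as a closure operation on offers and
rejections. It then shows that the closure can be computed region by region.

\subsection{Offers and Rejections}

Each contract has two possible \emph{signals}: an offer by its firm and a
rejection by its worker. A \emph{state} is a pair \((O,D)\) of subsets of
\(X\), the offered and the declined contracts. States are ordered by
inclusion. At the state \((O,D)\):
\begin{itemize}
\item firm \(f\) \emph{calls for} an offer of each \(x\in X_f\) with
\(x\in C_f((X\setminus D)\cup\{x\})\);
\item worker \(w\) \emph{calls for} a rejection of each \(x\in R_w(O)\).
\end{itemize}
An agent is \emph{at rest} if all signals it calls for are present. By
substitutability, a signal that is called for at one state is called for at
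every larger state.

Let \(A\) be a set of agents and \(\sigma\) a state. Repeatedly adding signals
called for by members of \(A\) leads to the least state above \(\sigma\) at
which all members of \(A\) are at rest. Denote this state by
\(\cl_A(\sigma)\). The map \(\cl_A\) is monotone. It reads and changes only
signals on contracts that involve \(A\).

\begin{proposition}
\label{prop:closure}
Let \(Y^0\) be firm-quasi-stable, and let
\((O,D)=\cl_{W\cup F}(Y^0,\emptyset)\). Then \(O\setminus D\) is the least
stable allocation that dominates \(Y^0\).
\end{proposition}

\subsection{Compatibility of Regional Closures}

Partition the agents into regions. A contract is \emph{crossing} if its two
agents lie in different regions. Each region \(A\) keeps a local state on the
contracts that involve \(A\). It starts by applying \(\cl_A\) to its part of
\((Y^0,\emptyset)\). Whenever it issues a signal on a crossing contract, the
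signal is sent to the other region. When that region \(A'\) receives it, \(A'\)
adds the signal to its local state and applies \(\cl_{A'}\). Signals may be
delayed arbitrarily.

An incoming offer acts on a region as the entry of a firm with one contract,
and an incoming rejection acts as the exit of a worker. The next result is
therefore a many-region form of the sequential shock invariance of
\citet{Yang23}.

\begin{theorem}
\label{thm:compatibility}
At most two signals are sent on each crossing contract. Once no signal is in
transit, every local state is the restriction of
\(\sigma^*=\cl_{W\cup F}(Y^0,\emptyset)\), regardless of the order of
delivery.
\end{theorem}

\begin{proof}
Local states only grow, so each signal is issued at most once. All agents are
at rest at \(\sigma^*\), and each \(\cl_A\) is monotone. By induction, every
local state stays below \(\sigma^*\).

When no signal is in transit, regions agree on their shared contracts. The
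local states are then restrictions of one state \(\sigma\le\sigma^*\). This
state contains \((Y^0,\emptyset)\), and every agent is at rest at it. Hence
\(\sigma\ge\sigma^*\).
\end{proof}

\section{A Subquadratic Algorithm}
\label{sec:upper}

We now choose the regions. Set
\[
L=\lceil 3\log_2 n\rceil,\qquad
s=\lceil n^{2/3}L^{-1/3}\rceil,\qquad
h=sL,\qquad
M=\lceil n^{4/3}L^{1/3}\rceil.
\]
The parameter \(h\) bounds the radius of a region, and \(M\) is the size of a
batch of records. We assume that \(n\) is large enough that
\(M\ge1440\,Ln\). For the finitely many smaller \(n\), one agent collects all
records.

\subsection{Groups, Lines, and Regions}

The agents first compute a spanning tree of \(G\) and broadcast it, which
takes \(O(n)\) rounds \citep{Peleg00}. They fix a \emph{tour} of the tree that
traverses each tree edge twice and has fewer than \(2n\) positions.

The construction consists of passes indexed by powers of two \(\Delta\). The
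first pass has \(\Delta=2^{\lceil\log_2n\rceil}\), and \(\Delta\) is halved
from one pass to the next. A pass is run only if \(\Delta\ge2M/n\).

For pass \(\Delta\), divide the tour into consecutive stretches of
\(\lceil M/\Delta\rceil\) positions, the last possibly shorter. A \emph{group}
consists of the agents whose first occurrence lies in a given stretch. There
are at most \(2n\Delta/M+1\) groups. The \emph{file} of a group contains the
records of those members whose degree is at most \(\Delta\). It has \(O(M)\)
words.

Let \(U\) be the set of agents not yet assigned to a region. Each contract
\(x\) has a \emph{length} \(\lambda(x)\), initially \(1\). Lengths are never
reset. For \(t\in U\), let \(B_\rho\) be the set of agents at distance at most
\(\rho\) from \(t\) in the induced graph \(G[U]\), under the current lengths.
Let \(\cut(\rho)\) count the contracts between \(B_\rho\) and
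\(U\setminus B_\rho\). Call a contract \emph{heavy} if \(\lambda(x)\ge2\), and
let \(H(\rho)\) be the total length of the heavy contracts of \(G[U]\) that
have an end in \(B_\rho\). Define
\[
\Psi(\rho)=h+\frac ns\,|B_\rho|+H(\rho).
\]

\paragraph{Pass \(\Delta\).}
A token travels along the tour. When it meets an agent \(t\in U\) with
\(\deg(t)>\Delta/2\), that agent becomes a \emph{leader} and performs two
steps before the token moves on.
\begin{enumerate}
\item[(1)] While \(B_h\) contains an agent \(v\) whose group \(t\) has not yet
served, fix a shortest path from \(v\) to \(t\) in \(G[U]\). Call this path a
\emph{line}, double the length of each of its contracts, and declare the group
of \(v\) served by \(t\). The ball \(B_h\) is recomputed after each line.
\item[(2)] Choose \(\rho\le h\) with \(\cut(\rho)\le24\Psi(\rho)/s\). Make
\(B_\rho\) the region of \(t\), and remove it from \(U\).
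\end{enumerate}
Regions formed in this way are called \emph{carved}. After the last pass,
every agent left in \(U\) forms a region by itself and is its own leader.

A line will later carry the file of the served group to the leader. Lines may
leave the leader's region, and lines of different leaders may overlap. The
doubling of lengths limits this overlap.

\begin{lemma}
\label{lem:lines}
Let \(P\) be the total number of lines. Every line has at most \(h\)
contracts, and every contract lies on at most \(1+\log_2h\) lines. At all
times, \(\lambda(x)\le2h\) for each \(x\), and
\(\sum_{x}(\lambda(x)-1)\le hP\).
\end{lemma}

\begin{lemma}
\label{lem:ball}
A radius \(\rho\) as required in step (2) always exists.
\end{lemma}

Pass \(\Delta\) assigns every agent of degree greater than \(\Delta/2\). Thus,
during pass \(\Delta\), all agents in \(U\) have degree at most \(\Delta\).
Since step (1) serves every group that meets the final ball \(B_h\), the files
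served by a leader contain the records of its whole region. Agents left in
\(U\) at the end have degree less than \(2M/n\), so at most \(M\) contracts
join two of them.

\subsection{The Size of the Boundary}

Let \(K\) be the number of crossing contracts that have an end in a carved
region. The number of lines and the number of such contracts bound each other.
Lines create heavy contracts, which make cuts larger. On the other hand, a
leader needs many lines only if it has many neighbors, and each neighbor
either joins its region or accounts for a crossing contract.

\begin{proposition}
\label{prop:boundary}
We have \(K=O((nL)^{2/3})\) and \(P=O(n^2/M)\).
\end{proposition}

\begin{proof}
Let \(A_1,\ldots,A_r\) be the carved regions, with leaders
\(t_1,\ldots,t_r\). Let \(H_j\) be the value of \(H(\rho)\) at the moment when
\(A_j\) is carved. A contract contributes to at most one \(H_j\), because it
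then leaves \(G[U]\). A heavy contract satisfies
\(\lambda(x)\le2(\lambda(x)-1)\). Lemma~\ref{lem:lines} therefore gives
\(\sum_jH_j\le2hP\). Each leader serves at least its own group, so \(r\le P\).

Each of the \(K\) contracts is counted in \(\cut(\rho)\) when the first of its
ends is assigned. Summing the inequality in step (2) and using \(h=sL\), we
obtain
\begin{equation}
\label{eq:K}
K\le\frac{24}{s}\Bigl(hr+\frac{n^2}{s}+2hP\Bigr)
\le72\,LP+\frac{24n^2}{s^2}.
\end{equation}

If \(t_j\) becomes a leader in pass \(\Delta\), then
\(\deg(t_j)>\Delta/2\ge M/n\). It creates at most one line per group, hence at
most \(2n\Delta/M+1\le5n\deg(t_j)/M\) lines. Since \(G\) is simple, fewer than
\(|A_j|\) contracts of \(t_j\) stay inside \(A_j\). Its other contracts are
among the \(K\) crossing contracts, each of which has two ends. Thus
\(\sum_j\deg(t_j)\le n+2K\), and
\begin{equation}
\label{eq:P}
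P\le\frac{5n}{M}\,(n+2K).
\end{equation}

Substitute \eqref{eq:P} into \eqref{eq:K}. The coefficient of \(K\) on the
right is \(720\,Ln/M\le1/2\). Therefore,
\[
K\le\frac{720\,Ln^2}{M}+\frac{48n^2}{s^2}=O((nL)^{2/3}).
\]
In particular \(K=O(n)\), and \eqref{eq:P} gives \(P=O(n^2/M)\).
\end{proof}

\subsection{The Upper Bound}

The next proposition accounts for the communication used in the construction.

\begin{proposition}
\label{prop:implementation}
In \(O(hP+ML)\) rounds, the agents can construct the regions and a spanning
tree of depth at most \(h\) in each region, rooted at its leader. Within the
same bound, each leader learns the members of its region and their records,
and each agent learns to route messages along its region's tree. In another
\(O(ML)\) rounds, the leaders can return \(\deg(i)\) bits to each member
\(i\).
\end{proposition}

\begin{theorem}
\label{thm:upper}
For every succinct preference language, there is a deterministic algorithm
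that computes \(T^*(Y^0)\) in \(O((n\log n)^{4/3})\) rounds.
\end{theorem}

\begin{proof}
Construct the regions and inform the leaders. By
Propositions~\ref{prop:boundary} and~\ref{prop:implementation}, this takes
\(O(hn^2/M+ML)=O((nL)^{4/3})\) rounds.

Next, run the process of Theorem~\ref{thm:compatibility}. The leader of \(A\)
keeps the local state and computes \(\cl_A\) from the records. A signal on a
crossing contract travels down the sender's tree, across the contract, and up
the receiver's tree. It makes at most \(2h+1\) hops, and only one hop if
neither region is carved. The total number of hops is thus at most
\[
2K(2h+1)+2M=O((nL)^{4/3}).
\]
Agents forward waiting signals whenever a link is free. Hence, in every round
in which some signal is in transit, at least one hop is made. After
\(O((nL)^{4/3})\) rounds, no signal is in transit.

By Theorem~\ref{thm:compatibility} and Proposition~\ref{prop:closure}, each
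leader now knows \(T^*(Y^0)_i\) for every member \(i\), and returns it. All
these time bounds are explicit functions of \(n\), so the agents know when
each stage begins.
\end{proof}

The local computations take polynomial time whenever the choice functions can
be evaluated in polynomial time. Taking \(Y^0=\emptyset\) gives the result for
the classical markets.

\begin{corollary}
In marriage markets with incomplete lists, and in many-to-many markets with
rankings and quotas, the firm-optimal stable allocation can be computed
deterministically in \(O((n\log n)^{4/3})\) rounds.
\end{corollary}

If workers exit and firms enter, the surviving part of a stable allocation is
firm-quasi-stable \citep[Proposition~2]{Yang23}. Theorem~\ref{thm:upper},
applied in each connected component, therefore also computes the
re-equilibrated allocation after any such shock.

\section{A Matching Lower Bound}
\label{sec:lower}

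This section shows that the exponent \(4/3\) cannot be improved. We first
encode computations in markets. We then choose a computation that needs either
many exchanges or very long messages, and place it in a network where both are
slow.

\subsection{Markets That Compute}

A \emph{Boolean network} is a simple bipartite graph in which some edges are
directed and called \emph{wires}. The other edges are \emph{idle}. The wires
are linearly ordered. The \emph{bit} of a wire \(e\) is a prescribed Boolean
function \(\varphi_e\) of the bits of some earlier wires that enter the tail
of \(e\). Constant functions are allowed.

\begin{lemma}
\label{lem:wiring}
Given a Boolean network, replace each node by two agents and each edge by the
four contracts between the corresponding agents. There are substitutable
choice functions satisfying IRC such that, in every stable allocation, the
contracts of an agent reveal the bits of all wires entering its node. The
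choice function of an agent depends only on the roles of its contracts and on
the functions \(\varphi_e\) of the wires leaving its node. It can be evaluated
in polynomial time if these functions can.
\end{lemma}

\subsection{Alternating Extraction}

We use the following known result on strong extractors \citep{Trevisan01,RRV02}.
It is Trevisan's construction with a linear error-correcting code, with the
output truncated to the length of the seed. Distances between distributions
are total variation distances.

\begin{proposition}
\label{prop:extractor}
For all large \(N\), there are \(d=\Theta(\log N)\) and a polynomial-time
function \(\Ext:\{0,1\}^N\times\{0,1\}^d\to\{0,1\}^d\) with two properties.
For each \(S\), the map \(\xi\mapsto\Ext(\xi,S)\) is linear over
\(\mathbb F_2\). If a random string \(\xi\) takes no value with probability
above \(2^{-N/2}\), and \(S\) is uniform and independent of \(\xi\), then
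\((S,\Ext(\xi,S))\) is within \(1/N\) of uniform.
\end{proposition}

Let \(\xi,\zeta\in\{0,1\}^N\) and \(S_0\in\{0,1\}^d\) be independent and
uniform. Define
\[
S_i=\Ext(\xi,S_{i-1})\ \text{ for odd } i,
\qquad
S_i=\Ext(\zeta,S_{i-1})\ \text{ for even } i.
\]
Alice knows \((\xi,S_0)\), and Bob knows \((\zeta,S_0)\). In an
\emph{exchange}, they send each other messages of fixed length simultaneously.
The next lemma is a version of the argument of \citet{DP07}.

\begin{lemma}
\label{lem:alternation}
Let \(k\) be odd. Consider a deterministic protocol with \(k-1\) exchanges and
at most \(N/4-kd\) bits in total. Bob outputs \(S_k\) with probability at most
\(2^{-d}+k(1/N+2^{-N/4})\).
\end{lemma}

\subsection{The Corridor Market}

\begin{theorem}
\label{thm:lower}
There is a succinct preference language, with choice functions computable in
polynomial time, for which the following holds. Let \(n\) be large and
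\(1\le\ell\le n^{2/3}\) an integer. Every randomized algorithm that finds a
stable allocation with probability at least \(2/3\) needs
\(\Omega(n\sqrt\ell/\log n)\) rounds on some market with \(n\) agents and
diameter \(O(\ell)\). In particular, \(\Omega(n^{4/3}/\log n)\) rounds are
needed in the worst case.
\end{theorem}

\begin{proof}
Let \(p=\lfloor n/100\rfloor\), \(N=p^2\), and
\(q=\lceil(p/\sqrt\ell)^{1/2}\rceil\). Take \(d\) from
Proposition~\ref{prop:extractor}. Let \(k\) be the largest odd integer not
exceeding \(\gamma p/(\sqrt\ell\log p)\), where \(\gamma>0\) is a small
constant. For small \(\gamma\), we have \(kd\le p/\sqrt\ell\le q^2\).

\emph{The network.} We build a Boolean network with a left half, a right half,
and a corridor. Each half has \(p\) storage nodes and \(p\) filler nodes, with
an idle edge between every storage node and every filler node. Each left
storage node holds one block of \(p\) bits of \(\xi\). The right storage nodes
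hold \(\zeta\) in the same way.

Step \(i\in\{1,\ldots,k\}\) takes place in the left half if \(i\) is odd and
in the right half otherwise. It has \(d\) seed nodes and \(d\) sum nodes of
its own, each adjacent to all storage nodes of that half. Seed node \(j\)
sends bit \(j\) of \(S_{i-1}\) to every storage node. Each storage node
applies \(\Ext(\cdot,S_{i-1})\) to its own block, with zeros in all other
positions, and sends bit \(j\) of the result to sum node \(j\). By linearity,
the parity of the bits received by sum node \(j\) is bit \(j\) of \(S_i\).
This parity is copied along a path through the corridor to seed node \(j\) of
step \(i+1\). For \(i=k\), the paths end at \(d\) additional nodes of the
right half. The seed nodes of step 1 hold \(S_0\) as constants.

The corridor has \(\ell\) layers of \(q\) nodes, numbered from left to right.
Give the \(kd\) paths distinct labels \((a,b)\in\{1,\ldots,q\}^2\). The path
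with label \((a,b)\) uses node \(a\) in odd layers and node \(b\) in even
layers. These paths are edge-disjoint. Discard unused corridor nodes. The
resulting graph is simple, bipartite, and connected, and its diameter is
\(O(\ell)\). For large \(n\), its number of nodes is at most
\[
4p+(2k+1)d+q\ell\le7p+\sqrt p\,\ell^{3/4}+\ell\le n/2.
\]

Apply Lemma~\ref{lem:wiring}. Attach further agents to a left storage agent by
idle contracts until there are exactly \(n\) agents. A storage agent has
degree at least \(p\), so its block fits in its description. Every function
\(\varphi_e\) is a constant, a copy, a parity, or an output bit of \(\Ext\).
One succinct language therefore describes all these markets. The graph and the
preferences in the corridor do not depend on \(\xi\), \(\zeta\), or \(S_0\).
Exactly \(4kd\) contracts join each half to the corridor. In every stable
allocation, the contracts of the right half reveal \(S_k\).

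\emph{The simulation.} Suppose that an algorithm with messages of at most
\(\beta=O(\log n)\) bits stops within \(k\ell\) rounds. Fix its random bits so
that it succeeds with probability at least \(2/3\) over \((\xi,\zeta,S_0)\).
Divide time into \(k\) epochs of \(\ell\) rounds. Alice simulates the left
half and Bob the right half.

A message sent into the corridor in round \(\tau\) cannot affect a message
entering the other half before round \(\tau+\ell\). Hence, a player who knows
what the other half sent into the corridor before epoch \(j\) can simulate his
or her own half through the end of epoch \(j\). To do so, the player also
simulates the corridor, treating the other half as silent from epoch \(j\) on.

In exchange \(j\), each player reports what his or her half sent into the
corridor during epoch \(j\). After \(k-1\) exchanges, Bob can finish the
simulation of the right half. He thus outputs \(S_k\) with probability at
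least \(2/3\). The number of bits exchanged is at most
\[
2(k-1)\cdot4kd\cdot\ell(\beta+1)=O(\gamma^2N).
\]
For small \(\gamma\) and large \(n\), this is at most \(N/4-kd\). Since
\(k\le\sqrt N\), Lemma~\ref{lem:alternation} bounds the success probability by
\(o(1)\), a contradiction. Therefore, more than
\(k\ell=\Omega(n\sqrt\ell/\log n)\) rounds are needed.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

A market can reach exact stability in far fewer rounds than deferred
acceptance requires. Because re-equilibration after one-sided shocks does not
depend on their order, a whole region can respond to an outside signal at
once. Regions with small radius and small boundary then give
\(O((n\log n)^{4/3})\) rounds. For substitutable preferences with short
descriptions, this is optimal up to a factor of \(O(\log^{7/3}n)\).

Two questions remain open. First, the choice functions in
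Section~\ref{sec:lower} violate the law of aggregate demand, since one
incoming signal can trigger many outgoing signals. The lower bound therefore
does not apply to marriage markets. For them, our algorithm is subquadratic,
but the exponent is only known to lie between \(1\) and \(4/3\). Second,
Theorem~\ref{thm:lower} gives a bound for each diameter, and we have matched
it only when the diameter is of order \(n^{2/3}\).

\appendix

\section{Proofs of Auxiliary Results}

\subsection{Proofs for Section~\ref{sec:regional}}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
The closure is reached by adding signals that are called for, and such signals
remain called for. Hence \(D=R_W(O)\), and every \(x\in O\setminus Y^0\)
satisfies \(x\in C_F((X\setminus D)\cup\{x\})\). Let
\(Y=O\setminus D=C_W(O)\). Path independence gives
\(\Gamma(Y)=\{x:x\in C_W(O\cup\{x\})\}\). It follows that
\(Y\subseteq\Gamma(Y)\subseteq X\setminus D\). Since \(Y^0\subseteq O\),
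substitutability also gives \(\Gamma(Y)\subseteq\Gamma(Y^0)\).

Let \(Z=C_F(X\setminus D)\). Firms are at rest, so \(Z\subseteq Y\). Thus
\(Z\subseteq\Gamma(Y)\subseteq X\setminus D\), and IRC yields
\(Z=C_F(\Gamma(Y))\). Now take \(x\in Y\). If \(x\notin Y^0\), then
\(x\in C_F(X\setminus D)=Z\). If \(x\in Y^0\), then
\(x\in C_F(\Gamma(Y^0))\) and \(x\in\Gamma(Y)\subseteq\Gamma(Y^0)\), so
substitutability again gives \(x\in Z\). Therefore \(Y=C_F(\Gamma(Y))\), and
\(Y\) is stable by Proposition~\ref{prop:stability}. Since
\(Y\subseteq Y\cup Y^0\subseteq O\), IRC shows that \(Y\) dominates \(Y^0\).

Let \(Y'\) be any stable allocation that dominates \(Y^0\). Put
\(D'=X\setminus\Gamma(Y')\) and \(O'=D'\cup Y'\). By substitutability, workers
reject every contract of \(D'\) from \(O'\). IRC then gives \(C_W(O')=Y'\), so
workers are at rest at \((O',D')\). If
\(x\in C_F(\Gamma(Y')\cup\{x\})\), then either \(x\in D'\) or
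\(x\in C_F(\Gamma(Y'))=Y'\). Thus firms are at rest as well. For
\(x\in Y^0\setminus Y'\), dominance and IRC give \(C_W(Y'\cup\{x\})=Y'\), so
\(x\in D'\). Hence \(Y^0\subseteq O'\).

Minimality of the closure now implies \(O\subseteq O'\). Consequently
\(Y'\subseteq Y'\cup Y\subseteq O'\), and IRC gives \(C_W(Y'\cup Y)=Y'\).
\end{proof}

\subsection{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
A line has total length at most \(h\) when it is chosen. It therefore has at
most \(h\) contracts, and doubling their lengths adds at most \(h\) to
\(\sum_x\lambda(x)\). When a contract is used by its \(j\)th line, its length
is \(2^{j-1}\le h\). This gives the other two claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
The function \(\Psi\) is nondecreasing, and \(\Psi(0)\ge h\). There are at
most \(n^2/4\) contracts, each of length at most \(2h\). Hence
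\(\Psi(h)\le h+n^2+hn^2/2\le n^3h\le2^Lh\). Since \(h=sL\), some
\(a\in\{0,s,\ldots,(L-1)s\}\) satisfies \(\Psi(a+s)\le2\Psi(a)\). Write
\(\bar\Psi=\Psi(a+s)\), and consider the \(s\) radii
\(\rho\in\{a,\ldots,a+s-1\}\).

The distances from \(t\) to the two ends of a contract \(x\) differ by at most
\(\lambda(x)\). So a heavy contract \(x\) is cut at no more than
\(\lambda(x)\) of these radii, and only if it has an end in \(B_{a+s}\). The
numbers of heavy contracts cut at the \(s\) radii thus sum to at most
\(\bar\Psi\). Fewer than \(s/3\) radii cut more than \(3\bar\Psi/s\) heavy
contracts.

Let \(n_\rho\) be the number of agents at distance exactly \(\rho\), and let
\(\mu_\rho=(n_\rho+n_{\rho+1})/2\). A contract of length \(1\) that is cut at
\(\rho\) joins agents at distances \(\rho\) and \(\rho+1\). As \(G\) is
simple, there are at most \(n_\rho n_{\rho+1}\le\mu_\rho^2\) such contracts.
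The \(s\) numbers \(\mu_\rho\) sum to at most \(b=|B_{a+s}|\), so fewer than
\(s/3\) of them exceed \(3b/s\). For each of the others,
\[
\mu_\rho^2\le\frac{9b^2}{s^2}\le\frac9s\cdot\frac{nb}{s}\le\frac{9\bar\Psi}{s}.
\]
Some radius \(\rho\) avoids both exceptional sets. It satisfies
\(\cut(\rho)\le12\bar\Psi/s\le24\Psi(a)/s\le24\Psi(\rho)/s\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:implementation}]
\emph{Constructing the regions.} Both ends of a contract keep track of its
length, and agents tell their neighbors when they leave \(U\). To compute
\(B_h\), the leader starts a breadth-first search in \(G[U]\) in which
crossing a contract \(x\) takes \(\lambda(x)\) rounds. In \(O(h)\) rounds,
every agent in \(B_h\) learns its distance, the distances of its neighbors in
\(B_h\), and its parent in a shortest-path tree of depth at most \(h\).

In step (1), the smallest identifier of an agent with an unserved group is
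reported up this tree. The leader sends a message back to that agent, and the
agents on the way record the line and double the lengths. The leader also
announces the served group to the ball. The ball only shrinks during step (1),
so each agent still in it has heard all of this leader's announcements. Each
line thus costs \(O(h)\) rounds.

In step (2), the values \(\cut(\rho)\), \(|B_\rho|\), and \(H(\rho)\) for
\(\rho\le h\) are \(O(h)\) sums of quantities known to the agents. Pipelining
computes them in \(O(h)\) rounds. The leader then announces \(\rho\). The
shortest-path tree restricted to \(B_\rho\) spans the region. There are at
most \(P\) carved regions, and the token makes \(O(nL)\) moves. The
construction therefore takes \(O(hP+nL)\) rounds.

\emph{Informing the leaders.} For each pass, broadcast every file along its
stretch of the tour. A file has \(O(M)\) words, a stretch has \(O(M)\)
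positions, and each tree edge occurs twice in the tour. With pipelining, one
pass takes \(O(M)\) rounds, and all passes take \(O(ML)\). Every member of a
group now holds its file.

Next, send along each line the file of the group that it serves. By
Lemma~\ref{lem:lines}, \(O(L)\) rounds suffice for every contract to carry one
word for each of its lines. All files thus arrive within
\(O((M+h)L)=O(ML)\) rounds. Finally, all regions report the identifiers of
their members up their trees, in parallel, in \(O(n)\) rounds. This tells each
leader its members and tells each agent which child leads to each descendant.

\emph{Returning the outcome.} The record of \(i\) has at least \(\deg(i)\)
words, and the leader of \(i\) replies to each of them. Replay the
transmission of the files backward in time. An agent holding the reply to a
word sends it to the neighbor from which it first received that word, in the
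mirror image of the round in which it received it. Each original transmission
is mirrored at most once, so no link is overloaded. All replies reach their
destinations in \(O(ML)\) rounds.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:wiring}]
Let \(u^0,u^1\) be the agents of node \(u\). They are firms or workers
according to the side of \(u\). For a wire \(e=(u,v)\) and
\(b,c\in\{0,1\}\), call the contract \(x=u^bv^c\) an \emph{output} of \(u^b\)
and an \emph{input} of \(v^c\). Given a set of contracts \(Z\), say that \(x\)
is \emph{on} if \(u^b\) is a firm and \(x\in Z\), or if \(u^b\) is a worker
and \(x\notin Z\). We arrange that, in a stable allocation, \(u^bv^c\) is on
exactly when the bit of \(e\) equals \(b\).

For each argument of \(\varphi_e\), agent \(u^b\) has two inputs, one for each
value of that argument. Define the \emph{trigger} of the output \(x=u^bv^c\)
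as follows. It is \(0\) if some argument has neither input on. Otherwise, it
is \(1\) if some argument has both inputs on. In the remaining case, the
inputs specify a value for every argument, and the trigger is \(1\) exactly
when \(\varphi_e\) takes the value \(b\) there. The trigger is nondecreasing
in the set of inputs that are on.

From an available set \(Z\), every agent chooses all its available inputs and
no idle contract. A firm also chooses its available outputs whose trigger is
\(1\). A worker also chooses her available outputs whose trigger is \(0\).

When \(Z\) grows, more inputs of a worker are on and fewer inputs of a firm
are on. In both cases a rejected output stays rejected, which proves
substitutability. Inputs are never rejected, so removing rejected contracts
changes no trigger. This proves IRC.

Let \(Y\) be stable, and let \(x\) be an output of agent \(i\). The other
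party to \(x\) chooses it whenever it is available. By stability, \(x\in Y\)
if and only if \(x\in C_i(Y\cup\{x\})\). Hence \(x\) is on at \(Y\) if and
only if its trigger at \(Y\) is \(1\). Induction along the order of the wires
shows that \(u^bv^c\) is on exactly when the bit of \((u,v)\) equals \(b\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alternation}]
For \(0\le j\le k-1\), let \(V_j\) consist of \(S_0,\ldots,S_j\) and the
messages of the first \(j\) exchanges. Apart from \(S_0\), each item is a
function of earlier items and of just one of \(\xi\) and \(\zeta\). Revealing
such an item preserves conditional independence. Thus \(\xi\) and \(\zeta\)
are independent given \(V_j\).

Let \(\delta_j\) be the distance between \((V_j,S_{j+1})\) and \((V_j,S)\),
where \(S\) is uniform and independent of everything else.
Proposition~\ref{prop:extractor} gives \(\delta_0\le1/N\). We claim that, for
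\(j\le k-2\),
\[
\delta_{j+1}\le\delta_j+1/N+2^{-N/4}.
\]
Suppose that \(j\) is even; the odd case is symmetric. Then \(S_{j+1}\) is a
function of \((\xi,V_j)\), and \(S_{j+2}=\Ext(\zeta,S_{j+1})\). Let \(V'\)
consist of \(V_j\) and Bob's message in exchange \(j+1\). Given \(V_j\), this
message is independent of \(S_{j+1}\). Hence \((V',S_{j+1})\) is within
\(\delta_j\) of \((V',S)\).

For a value \(v\) of \(V'\) and a seed \(z\), let \(\eta(v,z)\in[0,1]\) be the
distance from uniform of \(\Ext(\zeta,z)\), conditional on \(V'=v\). Given
\(V'\), the string \(\zeta\) is independent of \(\xi\). Further conditioning
on \(S_{j+1}\) and on Alice's message therefore leaves the distribution of
\(\zeta\) unchanged. It follows that
\[
\delta_{j+1}=\mathbb E\,\eta(V',S_{j+1})\le\delta_j+\mathbb E\,\eta(V',S).
\]
The string \(V'\) has at most \(N/4\) bits. Its values of probability less
than \(2^{-N/2}\) thus have total probability at most \(2^{-N/4}\).
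Conditional on any other value \(v\), the string \(\zeta\) takes no value with
probability above \(2^{-N/2}\), and Proposition~\ref{prop:extractor} gives
\(\mathbb E\,\eta(v,S)\le1/N\). This proves the claim.

Finally, \(k\) is odd, so \(S_k\) is a function of \((\xi,V_{k-1})\). Bob's
output is a function of \((\zeta,V_{k-1})\). The two are independent given
\(V_{k-1}\), and therefore they agree with probability at most
\(2^{-d}+\delta_{k-1}\).
\end{proof}

\end{document}
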